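\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Average distance and induced linear forests with few components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(G)$ be the average distance of a connected graph $G$, and let $L_k(G)$ be the largest order of an induced subgraph of $G$ that is a disjoint union of at most $k$ paths. Bouchard and Hertz recently proved that $\mu(G)\le\frac12\max_kL_k(G)$, as conjectured by Hansen, Hertz, Kilani, Marcotte and Schindl. We prove that four paths always suffice: $\mu(G)\le\frac12L_4(G)$. The number four cannot be lowered, and we find the best possible bounds for one, two and three paths. We deduce an explicit upper bound on the average distance of connected graphs with no induced copy of $H$, for every graph $H$ for which such a bound exists. When $H$ is a disjoint union of paths of the same order, we determine the best bound exactly. The case of paths of order one is Chung's inequality $\mu(G)\le\alpha(G)$.
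\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with vertex set $V_G$ and order $n$. Its \emph{Wiener index} $W(G)$ is the sum of the distances between all unordered pairs of vertices \cite{Wiener}. Its \emph{average distance} is
\[
\mu(G)=W(G)\Big/\binom n2 ,
\]
with $\mu(G)=0$ when $n=1$.

A series of results shows that a large average distance forces a large induced subgraph of a simple kind. The first is Chung's inequality $\mu(G)\le\alpha(G)$, where $\alpha(G)$ is the independence number \cite{Chung}. Dankelmann \cite{Dankelmann} found the extremal graphs for each order. Write $B(G)$, $F(G)$ and $L(G)$ for the largest order of an induced bipartite subgraph, forest and linear forest of $G$, respectively, a \emph{linear forest} being a disjoint union of paths. Then
\[
L(G)\le F(G)\le B(G)\le 2\alpha(G).
\]
Fajtlowicz's program Graffiti conjectured that $\mu(G)\le\frac12B(G)$, and DeLaVi\~na and Waller \cite{DW} came within $\frac12$ of this bound. Hansen et al.\ \cite{Hansen} proved that $\mu(G)\le\frac12F(G)$ and conjectured that $\mu(G)\le\frac12L(G)$. DeLaVi\~na and Waller \cite{DWnote} obtained $\mu(G)<\frac12(L(G)+1)$, and the conjecture was finally proved by Bouchard and Hertz \cite{BH}.

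Each of these steps narrows the class of induced subgraphs, and one may ask where the process ends. None of the bounds limits the number of components, so the subgraph they provide may consist of isolated vertices. For the radius, a single component is enough: a connected graph of radius $r$ has an induced path on at least $2r-1$ vertices \cite{ESS}. We show that for the average distance the right number is four. Let $L_k(G)$ be the largest order of an induced linear forest of $G$ with at most $k$ components.

\begin{theorem}\label{thm:four}
Every connected graph $G$ satisfies $\mu(G)\le\frac12L_4(G)$.
\end{theorem}

Since $L_4(G)\le L(G)$, this implies all the inequalities between $\mu$ and $\alpha,B,F,L$ mentioned above. Our proof does not assume any of them. The next theorem gives the best bounds for fewer components.

\begin{theorem}\label{thm:few}
Every connected graph $G$ satisfies
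\[
\mu(G)\le L_1(G)-1,\qquad \mu(G)\le\tfrac12\big\lfloor\tfrac43L_2(G)\big\rfloor,\qquad \mu(G)\le\tfrac12\big(L_3(G)+1\big).
\]
For $1\le k\le4$ and every integer $K\ge 8$, the bound given here or in Theorem~\ref{thm:four} is the supremum of $\mu(G)$ over the connected graphs with $L_k(G)=K$.
\end{theorem}

For an example, attach $m\geq 3$ leaves to each end of a path on $s\ge4$ vertices. The bounds $\alpha$, $\frac12B$, $\frac12F$ and $\frac12L$ are all at least $m$ for this tree. On the other hand, $L_3=s+2$ and $L_4=s+3$, and $\mu$ tends to $\frac12(s+3)$ as $m$ grows. So four components give the correct limit, and three are too few.

A bounded number of paths covering many vertices can be cut into any prescribed shorter paths, with little waste. This leads to a version of Chung's inequality for other forbidden subgraphs. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Let $\mu^*(H)$ be the supremum of $\mu(G)$ over all connected $H$-free graphs $G$. If $H$ is not a linear forest, then all paths are $H$-free and $\mu^*(H)=\infty$. If $H$ is the path $P_a$ on $a\ge3$ vertices, then $\mu^*(H)\le a-2$. The remaining graphs are covered by the following result.

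\begin{theorem}\label{thm:H}
Let $H=P_{a_1}+\dots+P_{a_k}$, where $k\ge2$ and $a_1\ge\dots\ge a_k\ge1$. Put
\[
\beta_1=2a_1-4,\qquad \beta_j=\sum_{i<j}(a_i+1)+3a_j-2\quad(2\le j\le k),\qquad \beta=\max_j\beta_j .
\]
\begin{itemize}
\item[(a)] $\mu^*(H)\le\beta/2$.
\item[(b)] Suppose that $\beta=\beta_j$. If $j=1$ or $a_{j-1}\ge2a_j+2$, then $\mu^*(H)=\beta/2$. If no $a_i$ satisfies $a_j<a_i\le2a_j$, then $\mu^*(H)\ge(\beta-1)/2$.
\item[(c)] If all the $a_i$ are equal to $a$, then $\mu^*(H)=\frac12\big((k-1)(a+1)+3(a-1)\big)$.
\end{itemize}
\end{theorem}

Part (c) with $a=1$ is Chung's theorem. With $a=2$, it says that a connected graph with induced matching number $\nu\geq 1$ has average distance at most $\frac32(\nu+1)$, and that this is best possible.

Finally, at the cost of one vertex in the bound for three paths, these paths can be taken to be shortest paths. This holds for arbitrary vertex weights. For a probability distribution $\pi$ on $V_G$, let $E(\pi)=\sum_{y,z}\pi(y)\pi(z)d_G(y,z)$, the sum being over ordered pairs.

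\begin{theorem}\label{thm:geo}
For every connected graph $G$ and every probability distribution $\pi$ on $V_G$, there is an induced linear forest of order at least $2E(\pi)-1$ that consists of at most three shortest paths of $G$. In particular, there is such a forest of order at least $2\mu(G)-2$.
\end{theorem}

Two ingredients of our proofs come from earlier work. Linear forests are built one path at a time in \cite{BH,DWnote}. In several cases, Bouchard and Hertz \cite{BH} apply induction by averaging over the two ends of a path and deleting the better one. We average over three vertices instead, with unequal weights chosen according to the lengths of the paths.

Section~\ref{sec:2} contains two preliminary properties. Section~\ref{sec:3} constructs three paths and proves the inequalities of Theorem~\ref{thm:few}. Section~\ref{sec:4} treats the case in which these paths fall short by exactly one vertex, and proves Theorem~\ref{thm:four}. Forbidden subgraphs and shortest paths are the subject of Sections~\ref{sec:5} and~\ref{sec:6}. Section~\ref{sec:7} gives the constructions for Theorems~\ref{thm:few} and~\ref{thm:H}.

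\section{Notations and properties}\label{sec:2}

We write $d$ for the distance in $G$. A vertex $z$ is \emph{removable} if $G-z$ is connected. For an integer $K\ge2$, we call $G$ \emph{$K$-critical} if it is connected, $2\mu(G)>K$, and $2\mu(G')\le K$ for every proper connected induced subgraph $G'$. Every connected graph with $2\mu(G)>K$ has a $K$-critical induced subgraph. A $K$-critical graph is not complete.

A \emph{weighting} is an assignment $\lambda$ of nonnegative weights of total $2$ to some of the vertices. Its \emph{potential} is the function
\[
\phi(y)=\sum_z\lambda(z)\,d(z,y).
\]
The first property is a weighted form of the deletion argument in \cite[Property 2.3]{BH}.

\begin{property}\label{pro:crit}
Let $G$ be $K$-critical, and let $\phi$ be the potential of a weighting of removable vertices. Then $\sum_{y\in V_G}(M-\phi(y))<M$ for every real number $M\le K$.
\end{property}
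\begin{proof}
Let $z$ be removable and put $w(z)=\sum_yd(z,y)$. Deleting $z$ decreases no distance, so
\[
Kn(n-1)<4W(G)\le4W(G-z)+4w(z)\le K(n-1)(n-2)+4w(z).
\]
Hence $2w(z)>K(n-1)$, and $\sum_y\phi(y)=\sum_z\lambda(z)w(z)>K(n-1)\ge M(n-1)$.
\end{proof}

A subgraph is \emph{dominating} if every vertex outside it has a neighbor in it. The second property is essentially \cite[Lemma 6.2]{BH}, and we recall its proof.

\begin{property}\label{pro:tree}
If $G$ contains a dominating tree $T$, not necessarily induced, with $m$ vertices and at least four leaves, then $2\mu(G)\le m+2$.
\end{property}
\begin{proof}
Attach the other vertices to $T$ as leaves to obtain a spanning tree $S$. By Wiener's formula \cite{Wiener}, an edge of $S$ that separates $x$ vertices from $n-x$ vertices contributes $4x(n-x)=n^2-(n-2x)^2$ to $4W(S)$. The edges of $T$ at four of its leaves cut off disjoint sets, of sizes $x_1,\dots,x_4$. Thus $\sum_i(n-2x_i)^2\ge\frac14(4n-2n)^2=n^2$, and
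\[
4W(G)\le4(n-m)(n-1)+(m-2)n^2=(m+2)n(n-1)-(3m+2)n+4m\le(m+2)n(n-1).\qedhere
\]
\end{proof}

Let $X$ be a connected induced subgraph of $G$. A \emph{branch} of $X$ is an induced path $z_1\cdots z_h$ of $G-X$ in which $z_1$ has a neighbor in $X$ and no other vertex does. A vertex at distance $h\ge1$ from $X$ is the last vertex of a branch of order $h$.

\section{Linear forests with three components}\label{sec:3}

Let $G$ be a $K$-critical graph. Let $P=p_0p_1\cdots p_D$ be a longest induced path of $G$, and put $u=p_0$ and $v=p_D$. We have $D\ge2$, and all distances in $G$ are at most $D$.

Consider a branch $z_1\cdots z_h$ of $P$, and let $p_{i'}$ and $p_{j'}$ be the first and last neighbors of $z_1$ on $P$. We call $j'-i'$ the \emph{span} of the branch. The branch forms an induced path with $p_{j'}\cdots p_D$, and also with $p_0\cdots p_{i'}$. Therefore
\begin{equation}\label{eq:exch}
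h\le j'\qquad\text{and}\qquad h\le D-i'.
\end{equation}

Suppose that $G\ne P$. Choose a branch $Q=q_1\cdots q_r$ of $P$ of maximum order and, subject to this, of minimum span. Let $p_i$ and $p_j$ be the first and last neighbors of $q_1$ on $P$, and put
\[
g=j-i,\qquad x=q_r,\qquad X=G[V_P\cup V_Q].
\]
The vertices $u$, $v$ and $x$ are removable, since otherwise $P$ or $Q$ could be extended.

The \emph{depth} of a vertex is its distance from $X$. Let $\rho$ be the maximum depth, or $1$ if $G=X$. Then $1\le\rho\le r$. If $\rho\ge2$, let $R=z_1\cdots z_\rho$ be any branch of $X$ of order $\rho$. Let $Q^-=Q-q_1$ and $R^-=R-z_1$, where $R^-$ is empty if $\rho=1$. Then
\[
Z=P\cup Q^-\cup R^-
\]
is an induced linear forest with at most three components and $D+r+\rho-1$ vertices. If $G=P$, we set $r=\rho=1$ and $Z=P$, so that this count remains valid.

\begin{theorem}\label{thm:three}
We have $K\le D+r+\rho-1$. If equality holds, then $G\ne P$, and either $g=0$ and $r\le\rho+2$, or $g=1$ and $r=\rho+1$.
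\end{theorem}

If $G=P$, then $K<2\mu(G)=\frac23(D+2)<D+1$, and the theorem holds. We now assume that $G\ne P$, and introduce the notation for the proof. Put
\[
\ell_1=i+\tfrac g2,\qquad \ell_2=D-j+\tfrac g2,\qquad \ell_3=r-\tfrac g2,\qquad \ell=\ell_1+\ell_2+\ell_3=D+r-\tfrac g2 .
\]
By \eqref{eq:exch}, $\ell_1\ge\ell_3$ and $\ell_2\ge\ell_3$. In particular, $D=\ell_1+\ell_2\ge2\ell_3$. Consider the three paths
\[
A_1=p_D\cdots p_j\,q_1\cdots q_r,\qquad A_2=p_0\cdots p_i\,q_1\cdots q_r,\qquad A_3=P .
\]
The path $A_t$ has length $\ell-\ell_t$. Let $s_t(y)$ be the sum of the distances in $G$ from $y$ to the two ends of $A_t$, minus the length of $A_t$.

Given nonnegative numbers $\kappa_1,\kappa_2,\kappa_3$ with sum $1$, we assign the weights $1-\kappa_1$, $1-\kappa_2$ and $1-\kappa_3$ to $u$, $v$ and $x$. The potential of this weighting is
\begin{equation}\label{eq:phi}
\phi(y)=\ell-\sum_t\kappa_t\ell_t+\sum_t\kappa_ts_t(y).
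\end{equation}

For each vertex $y$ of depth $h\ge1$, fix a branch of $X$ of order $h$ that ends in $y$. The neighbors in $X$ of the first vertex of this branch are the \emph{anchors} of $y$. A vertex of $X$ is its own unique anchor. In both cases, $y$ is at distance $h$ from each of its anchors. If $h\geq 1$ and $y$ has an anchor on $P$, then its branch is also a branch of $P$.

\begin{property}\label{pro:anchor}
Let $y$ be a vertex of depth $h$.
\begin{itemize}
\item[(a)] If $y$ has an anchor on $A_t$, then $s_t(y)\le2h$. If it has two anchors at distance $\delta$ along $A_t$, then $s_t(y)\le2h-\delta$.
\item[(b)] If all anchors of $y$ are on $Q$, and $q_k$ is the first of them, then $k+h\le r$ and $s_3(y)\le2\ell_3$.
\item[(c)] Suppose that $y$ has an anchor on $P$, and that $p_{k}$ is the first of them. If $k\le j$, then $s_2(y)\le2h+g$. If $k\ge j$, then $s_2(y)\le2\ell_2$.
\item[(d)] Suppose that $g\le1$. Then either $y$ has an anchor on each of $A_1,A_2,A_3$, or there is an index $t$ such that all anchors of $y$ are in $C_t=X-A_t$. In the second case, $s_t(y)\le2\ell_t$, and $C_t$ is contained in both other paths.
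\end{itemize}
If $y\in V_X$, then the bounds $2\ell_1$, $2\ell_2$ and $2\ell_3$ can be lowered by $2$, unless $y$ is $u$, $v$ or $x$, respectively.
\end{property}
\begin{proof}
For (a), go from $y$ to each end of $A_t$ through the anchor on $A_t$ closest to that end.

For (b), the path $q_1\cdots q_k$ followed by the branch of $y$ is a branch of $P$, so $k+h\le r$. Going through $q_k$, we obtain $s_3(y)\le2(k+h)-g\le2\ell_3$.

For (c), we have $d(u,y)\le k+h$ and $d(x,y)\le h+|k-j|+r$. Hence $s_2(y)\le2h+k-i+|k-j|$. This is $2h+g$ if $k\le j$. If $k\ge j$, it is $2(h+k)-i-j$, which is at most $2D-i-j=2\ell_2$ by \eqref{eq:exch}.

For (d), we have $C_1=p_0\cdots p_{j-1}$, $C_2=p_{i+1}\cdots p_D$ and $C_3=Q$. Since $g\le1$, each of these lies on two of the paths $A_t$. The bound follows from (b) if $t=3$, from (c) if $t=2$, and by reversing $P$ if $t=1$.

The last statement follows from the same computations, since $k+h\le r-1$ in (b) when $y\in V_X\setminus\{x\}$, and $k+h\le D-1$ in (c) when $y\in V_X\setminus\{v\}$.
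\end{proof}

We first consider the case in which the two ends of $P$ are enough.

\begin{lemma}\label{lem:two}
If $g=0$ and $r=\rho$, then $K<D+r+\rho$. If $r<\rho+g$, then $K<D+r+\rho-1$.
\end{lemma}
\begin{proof}
Take $\kappa_3=1$, so that $\phi=D+s_3$, and let $M$ be the claimed bound. We check that $\phi(y)\le M$ for every $y$. In the first case, this is immediate from Property~\ref{pro:anchor}(a) and (b).

In the second case, $g\ge1$. If all anchors of $y$ are on $Q$, then $s_3(y)\le2r-g\le r+\rho-1$. Suppose that $y$ has an anchor on $P$, and let $h$ be its depth. If $h<r$, then $s_3(y)\le2h\le r+\rho-1$. If $h=r$, then $r=\rho$, and the branch of $y$ has span at least $g\ge1$ by the choice of $Q$. Hence $s_3(y)\le2r-1=r+\rho-1$.

On $P$ we have $\phi\le D$. As $M\ge D+1$, it follows that $\sum_y(M-\phi(y))\ge(M-D)(D+1)\ge M$. Property~\ref{pro:crit} now gives $K<M$.
\end{proof}

We next deal with a large span.

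\begin{lemma}\label{lem:span}
If $g\ge2$ and $r\ge\rho+g$, then $K<D+r+\rho-1$.
\end{lemma}
\begin{proof}
Here $\ell_2\ge\ell_3\ge\rho+g/2$. Take $\kappa_1=0$ and $\kappa_t=c/(\ell_t-\rho)$ for $t=2,3$, where $c>0$ makes the sum equal to $1$. Then $\sum_t\kappa_t\ell_t=2c+\rho$.

Let $y$ be any vertex. If all its anchors are on $Q$, then $s_2(y)\le2\rho$ and $s_3(y)\le2\ell_3$. Otherwise, $s_3(y)\le2\rho$, and $s_2(y)\le2\ell_2$ by Property~\ref{pro:anchor}(c), because $2\rho+g\le2\ell_2$. In both cases $\sum_t\kappa_ts_t(y)\le2c+2\rho$, so that $\phi(y)\le M:=\ell+\rho$.

If $y\in V_P\setminus\{v\}$, then $s_3(y)\le0$ and $s_2(y)\le2\ell_2-2$, whence $\phi(y)\le M-2$. Therefore
\[
\sum_y(M-\phi(y))\ge2D\ge D+2\ell_3\ge D+\ell_3+\rho=M .
\]
By Property~\ref{pro:crit}, $K<M\le D+r+\rho-1$.
\end{proof}

When $g\le1$, we use all three vertices $u$, $v$ and $x$. The parameter $\theta$ in the next lemma will be $\rho$ in this section and $\rho-1$ in the next one.

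\begin{lemma}\label{lem:three}
Suppose that $g\le1$, and let $\theta$ be an integer with $1\le\theta<\ell_3$. Take $\kappa_t=c/(\ell_t-\theta)$ for $t=1,2,3$, where $c>0$ makes the sum equal to $1$. Then
\[
\sum_t\kappa_t\ell_t=3c+\theta,\qquad \kappa_3\ge\tfrac13,\qquad 3c\ge\ell_3-\theta .
\]
If $K\ge\ell+\theta-c$, then some vertex $y$ of depth greater than $\theta$ satisfies $\phi(y)>K$.
\end{lemma}
\begin{proof}
The equality is clear, and the two inequalities hold because $\ell_3$ is the smallest of the $\ell_t$. Put $M=\ell+\theta-c$, and let $y$ have depth at most $\theta$. By Property~\ref{pro:anchor}(a) and (d), there is an index $t$ such that $s_t(y)\le2\ell_t$ and $s_{t'}(y)\le2\theta$ for both $t'\ne t$. By \eqref{eq:phi},
\[
\phi(y)\le\ell-(3c+\theta)+2\theta+2\kappa_t(\ell_t-\theta)=M .
\]
If $y$ is one of the $D+r-2$ vertices of $X-\{u,v,x\}$, then the three bounds on $s_1(y)$, $s_2(y)$ and $s_3(y)$ can each be lowered by $2$, so $\phi(y)\le M-2$. Since $D\ge2\ell_3>2$ and $\theta\le r-1$, we have $2(D+r-2)\ge D+2r-1\ge M$.

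Suppose that $K\ge M$ and that no vertex of depth greater than $\theta$ has potential greater than $K$. Then $\sum_y(K-\phi(y))\ge(K-M+2)(D+r-2)\ge K$, contrary to Property~\ref{pro:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:two} and~\ref{lem:span}, we may assume that $g\le1$ and $r\ge\rho+1$. Apply Lemma~\ref{lem:three} with $\theta=\rho$. No vertex has depth greater than $\rho$, so
\[
K<\ell+\rho-c\le D+r+\rho-\tfrac g2-\tfrac13\big(r-\rho-\tfrac g2\big).
\]
The right-hand side is less than $D+r+\rho$. It is at most $D+r+\rho-1$ if $g=0$ and $r\ge\rho+3$, and also if $g=1$ and $r\ge\rho+2$.
\end{proof}

\begin{corollary}\label{cor:few}
The three inequalities of Theorem~\ref{thm:few} hold.
\end{corollary}
\begin{proof}
We may assume that $n\ge2$. The first inequality holds because shortest paths are induced.

If the second fails, apply Theorem~\ref{thm:three} to a $K$-critical induced subgraph with $K=\lfloor\frac43L_2(G)\rfloor$. We obtain $K+1\le D+2r$. Also $K+1\le2D$, since the average distance of this subgraph is at most $D$. The forest $P\cup Q^-$ has $D+r$ vertices, so
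\[
K+1\le\tfrac23(D+2r)+\tfrac13(2D)=\tfrac43(D+r)\le\tfrac43L_2(G),
\]
a contradiction.

If the third fails, take $K=L_3(G)+1$. The forest $Z$ then has more than $L_3(G)$ vertices, a contradiction.
\end{proof}

\section{The case $K=D+r+\rho-1$}\label{sec:4}

In this section, $G$ is a $K$-critical graph with $L_4(G)\le K$, and we keep the notation of Section~\ref{sec:3}. Since $|V_Z|\le L_4(G)$, equality holds in Theorem~\ref{thm:three}. Thus $K=D+r+\rho-1$, $G\ne P$ and $g\le1$. We show in four lemmas that this is impossible. The first follows the proofs of Theorems~3.1 and~3.2 in \cite{BH}.

\begin{lemma}\label{lem:r1}
We have $r\ne1$.
\end{lemma}
\begin{proof}
Suppose that $r=1$. Then $K=D+1$ and $P$ is dominating.

If $D=2$, then any four vertices span at least three edges, since otherwise they induce a linear forest. Hence at least half of all pairs of vertices are adjacent; this is also true if $n=3$. The other pairs are at distance $2$, so $2\mu(G)\le3=K$, a contradiction. Thus $D\ge3$.

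Let $S$ be the set of vertices outside $P$ with exactly one neighbor on $P$. By \eqref{eq:exch}, this neighbor is neither $u$ nor $v$. Suppose that two vertices of $S$ have neighbors $p_k$ and $p_{k'}$ with $0\le k'-k\le2$. Add both vertices to $P$, and delete $p_k$ if $k'\le k+1$, or $p_{k+1}$ if $k'=k+2$. The result is an induced linear forest with $K+1$ vertices and at most four components, which is impossible. Hence
\[
|S|\le\big\lfloor\tfrac{D+1}3\big\rfloor\le\tfrac{D-1}2 .
\]
The potential $\phi(y)=d(u,y)+d(v,y)$ is at most $K-1$ on $P$, at most $K+1$ on $S$, and at most $K$ elsewhere. If a vertex $y\notin V_P$ is adjacent to both $u$ and $v$, then $\phi(y)=2$, and the sum of $K-\phi$ over all vertices is at least $(D+1)+(D-1)-|S|\ge K$. This contradicts Property~\ref{pro:crit}.

So every vertex outside $P$ has a neighbor in $P-\{u,v\}$, and $G-\{u,v\}$ is connected. Since $G$ is $K$-critical,
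\begin{align*}
4W(G)&\le K(n-2)(n-3)+4D+4\sum_{y\ne u,v}\phi(y)\\
&\le K(n-2)(n-3)+4D+4\big(K(n-2)-(D-1)+|S|\big)\\
&=Kn(n-1)-2K+4+4|S|\ \le\ Kn(n-1),
\end{align*}
a contradiction.
\end{proof}

\begin{lemma}\label{lem:r2}
We have $r\ne2$.
\end{lemma}
\begin{proof}
Suppose that $r=2$, so that $\rho\in\{1,2\}$ and $K=D+1+\rho$. No vertex is at distance greater than $2$ from $P$. Let $Y$ be the set of vertices at distance $2$ from $P$.

We claim that $|Y|\le\rho$. If $\rho=1$, then any two vertices of $Y$ induce a linear forest. If $\rho=2$, then $Y$ contains the nonadjacent vertices $q_2$ and $z_2$, and these induce a linear forest with any third vertex of $Y$. In both cases, adding $P$ would give $L_4(G)\ge K+1$. This proves the claim.

The potential $\phi(y)=d(u,y)+d(v,y)$ is at most $D$ on $P$, at most $D+4$ on $Y$, and at most $D+2\le K$ elsewhere. Therefore
\[
\sum_y(K-\phi(y))\ge(\rho+1)(D+1)-\rho(3-\rho)=(\rho+1)(D+1)-2\ge K,
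\]
contrary to Property~\ref{pro:crit}.
\end{proof}

We now know that $r\ge3$. We next use a fourth end, that of $R$.

\begin{lemma}\label{lem:rho}
We have $\rho=1$.
\end{lemma}
\begin{proof}
Suppose that $\rho\ge2$. Since $r\ge3$ and $g\le1$, \eqref{eq:exch} gives $i\ge2$ and $j\le D-2$, and we have $D\ge2\ell_3\ge5$.

Apply Lemma~\ref{lem:three} with $\theta=\rho-1$. This is allowed, since $\theta<\ell_3$ and $K\ge\ell+\theta$. We obtain a vertex $y_0$ of depth $\rho$ with $\phi(y_0)>K$. We take $R=z_1\cdots z_\rho$ to be the branch of $y_0$, so that $y_0=z_\rho$.

We first show that $y_0$ has an anchor outside $\{p_0,p_1,p_{D-1},p_D,q_{r-1},q_r\}$. Suppose not. By Property~\ref{pro:anchor}(b), $y_0$ has an anchor on $P$. By \eqref{eq:exch} and $\rho\ge2$, it has one in $\{p_0,p_1\}$ and one in $\{p_{D-1},p_D\}$. Property~\ref{pro:anchor}(a) then gives
\[
s_1(y_0)\le2\rho,\qquad s_2(y_0)\le2\rho,\qquad s_3(y_0)\le2\rho-(D-2)\le2\rho-3 .
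\]
Using $\kappa_3\ge\frac13$ and $3c\ge\ell_3-\theta\ge1-\frac g2$, we obtain
\[
\phi(y_0)\le\ell-(3c+\theta)+2\rho-1=\ell+\rho-3c\le D+r+\rho-1=K,
\]
a contradiction.

Join $z_1$ to such an anchor, and join $q_1$ to $p_i$. Together with $P$, $Q$ and $R$, these two edges form a tree. Delete $u$, $v$, $x$ and $y_0$ from it, and call the result $T$. Then $T$ is a tree with $K-2$ vertices and with the four leaves $p_1$, $p_{D-1}$, $q_{r-1}$ and $z_{\rho-1}$.

By Property~\ref{pro:tree}, $T$ is not dominating. Let $y$ be a vertex outside $T$ with no neighbor in $T$. Then $y\notin V_X\cup V_R$, and its neighbors in $V_X\cup V_R$ are among $u$, $v$, $x$ and $y_0$. By \eqref{eq:exch}, $y$ is adjacent to both $u$ and $v$, or to neither. There are three possibilities.
\begin{itemize}
\item If $y$ is adjacent to neither, then $V_Z\cup\{y\}$ induces a linear forest with $K+1$ vertices and at most four components.
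\item If $y$ is adjacent to $u$, to $v$ and to some $y'\in\{x,y_0\}$, then $y'yp_0\cdots p_{D-1}$ is an induced path longer than $P$.
\item Otherwise, the only neighbors of $y$ in $V_X\cup V_R$ are $u$ and $v$. The graph $X-p_i$ is a linear forest with at most three components, and $u$ and $v$ are ends of two different components. Adding $y$ and $R^-$ gives an induced linear forest with $K+1$ vertices and at most three components.
\end{itemize}
Each possibility is a contradiction.
\end{proof}

With $r\ge3$ and $\rho=1$, Theorem~\ref{thm:three} leaves only one case.

\begin{lemma}\label{lem:r3}
We cannot have $r=3$, $\rho=1$ and $g=0$.
\end{lemma}
\begin{proof}
In this case $K=\ell$, and $X$ is a dominating induced tree with $K+1$ vertices. It consists of the center $p_i$ and the three paths $C_t$, of orders $\ell_t$. By symmetry, we may assume that $\ell_1\ge\ell_2\ge\ell_3=3$.

Suppose that $\ell_t=3$ and that a vertex $y\notin V_X$ has exactly one neighbor in $X$, lying in $C_t$. Delete from $X$ the vertex of $C_t$ adjacent to the center, and add $y$. This gives an induced linear forest with $K+1$ vertices and at most three components. So no such $y$ exists.

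Put $\sigma=\sum_t\kappa_t\ell_t$, so that $\sigma\ge3$ and $K-\phi(y)=\sigma-\sum_t\kappa_ts_t(y)$. We choose the $\kappa_t$ so that each $t$ satisfies one of the conditions
\[
\text{(i)}\ \ 2+2\kappa_t(\ell_t-1)\le\sigma,\qquad\qquad\text{(ii)}\ \ \ell_t=3\ \text{ and }\ 1+5\kappa_t\le\sigma .
\]
\begin{itemize}
\item If $\ell_2=3$, take $\kappa_1=\frac1{\ell_1+1}$ and $\kappa_2=\kappa_3=\frac{\ell_1}{2\ell_1+2}$. Then $\sigma=\frac{4\ell_1}{\ell_1+1}$. Condition (i) holds with equality for $t=1$, and (ii) holds for $t=2,3$.
\item If $\ell_2\ge4$, take $\kappa_3=\frac12$ and $\kappa_t=\frac{c}{\ell_t-1}$ for $t=1,2$, where $c$ makes the sum equal to $1$. Then $c\ge\frac34$ and $\sigma=2c+2$. Condition (i) holds with equality for $t=1,2$, and (ii) holds for $t=3$.
\end{itemize}

Let $y\notin V_X$. If $y$ has a neighbor on each $A_t$, then $\sum_t\kappa_ts_t(y)\le2\le\sigma$. Otherwise, all its neighbors in $X$ lie in one path $C_t$. By Property~\ref{pro:anchor}, $s_t(y)\le2\ell_t$ and $s_{t'}(y)\le2$ for $t'\ne t$. If $\ell_t=3$, then $y$ has at least two neighbors in $C_t$, and so $s_{t'}(y)\le1$. Under either (i) or (ii), we conclude that $\phi(y)\le K$. The center also has potential at most $K$.

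The vertex $y$ of $C_t$ at distance $k$ from the center satisfies $s_t(y)\le2k$ and $s_{t'}(y)\le0$ for $t'\ne t$. Hence
\[
\sum_{y\in V_{C_t}}(K-\phi(y))\ge\sum_{k=1}^{\ell_t}(\sigma-2\kappa_tk)=\ell_t\big(\sigma-\kappa_t(\ell_t+1)\big)\ge\ell_t,
\]
where the last step follows from either (i) or (ii). Thus $\sum_y(K-\phi(y))\ge\ell=K$, contrary to Property~\ref{pro:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that a connected graph has average distance greater than $K/2$, where $K$ is its value of $L_4$. Then $K\ge2$, and the graph has a $K$-critical induced subgraph $G$, which satisfies $L_4(G)\le K$. Equality holds in Theorem~\ref{thm:three} for $G$, so one of the following occurs:
\begin{itemize}
\item $r=1$, which is excluded by Lemma~\ref{lem:r1};
\item $r=2$, which is excluded by Lemma~\ref{lem:r2};
\item $r\ge3$ and $\rho\ge2$, which is excluded by Lemma~\ref{lem:rho};
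\item $r=3$, $\rho=1$ and $g=0$, which is excluded by Lemma~\ref{lem:r3}.\qedhere
\end{itemize}
\end{proof}

\section{Forbidden induced subgraphs}\label{sec:5}

We now prove the upper bounds in Theorem~\ref{thm:H}. Define the \emph{capacity} of a path to be its order plus one. A path contains $P_{b_1}+\dots+P_{b_m}$ as an induced subgraph if and only if $\sum_i(b_i+1)$ is at most its capacity. The three paths $P$, $Q^-$ and $R^-$, the last two possibly empty, have capacities $D+2$, $r$ and $\rho$.

\begin{lemma}
Under the assumptions of Theorem~\ref{thm:H}, we have $\mu^*(H)\le\beta/2$.
\end{lemma}
\begin{proof}
Otherwise, there is an $H$-free $\beta$-critical graph $G$; note that $\beta\ge\beta_2\ge3$. We have $D\ge\mu(G)>a_1-2$, so $P_{a_1}$ fits in $P$. Place the paths $P_{a_2},P_{a_3},\dots$ in turn, each in one of $P$, $Q^-$ and $R^-$ that still has enough capacity. As $G$ is $H$-free, some $P_{a_j}$ with $j\ge2$ cannot be placed. At that moment each of the three paths has unused capacity at most $a_j$. Hence
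\[
(D+2)+r+\rho\le\sum_{i<j}(a_i+1)+3a_j=\beta_j+2 .
\]
So $D+r+\rho\le\beta$, contrary to Theorem~\ref{thm:three}.
\end{proof}

When the components of $H$ have the same order, the equality case of Theorem~\ref{thm:three} allows us to gain one more unit.

\begin{lemma}
Let $k\ge2$, $a\ge1$ and $K=(k-1)(a+1)+3(a-1)$. Then $\mu^*(kP_a)\le K/2$.
\end{lemma}
\begin{proof}
Otherwise, there is a $kP_a$-free $K$-critical graph $G$. Since $Z$ is $kP_a$-free,
\[
\Big\lfloor\frac{D+2}{a+1}\Big\rfloor+\Big\lfloor\frac r{a+1}\Big\rfloor+\Big\lfloor\frac\rho{a+1}\Big\rfloor\le k-1 .
\]
This gives $(D+2)+r+\rho\le(k-1)(a+1)+3a=K+3$. By Theorem~\ref{thm:three}, equality holds. Therefore $Z$ contains $(k-1)P_a$, and each of $D+2$, $r$ and $\rho$ is congruent to $a$ modulo $a+1$. In particular $r\ne\rho+1$, so Theorem~\ref{thm:three} yields $G\ne P$ and $g=0$.

Now $(X-p_i)\cup R^-$ is an induced linear forest made of paths with capacities $i+1$, $D-i+1$, $r+1$ and $\rho$. The first two capacities have sum $D+2$, so their remainders modulo $a+1$ add up to exactly $a$. Hence these two paths hold as many copies of $P_a$ as $P$ does. The third path holds one more copy than $Q^-$. Thus $G$ contains $kP_a$, a contradiction.
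\end{proof}

\section{Shortest paths}\label{sec:6}

Deleting vertices does not preserve shortest paths. To prove Theorem~\ref{thm:geo}, we therefore keep the graph fixed and optimize the distribution, as in the argument of Motzkin and Straus \cite{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
We may assume that $\pi$ maximizes $E$. Let $U$ be its support. The partial derivatives of $E$ at $\pi$ are equal on $U$, so $\sum_y\pi(y)d(z,y)=E(\pi)$ for every $z\in U$. Hence the potential of any weighting of vertices of $U$ satisfies
\begin{equation}\label{eq:kkt}
2E(\pi)=\sum_y\pi(y)\phi(y)\le\max_{y\in U}\phi(y).
\end{equation}

Choose $u,v\in U$ at maximum distance $D$, and a shortest path $P=p_0\cdots p_D$ from $u$ to $v$. Choose $x\in U$ maximizing $d(u,x)+d(v,x)$, and write this maximum as $D+e$. Let $Q$ be a shortest path from $x$ to $P$, with length $r$ and last vertex $p_j$. Let $\rho$ be the largest distance from a vertex of $U$ to $P\cup Q$, and let $R$ be a shortest path realizing it. Delete the last two vertices of $Q$ and of $R$, or the whole path if it has only one vertex. What remains forms with $P$ an induced linear forest of at most three shortest paths, with at least $D+r+\rho-1$ vertices. By \eqref{eq:kkt}, it suffices to find a weighting of $u$, $v$ and $x$ with $\phi\le D+r+\rho$ on $U$.

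If $e\le r+\rho$, we give weight $1$ to each of $u$ and $v$. So assume that $\varepsilon=e-r-\rho$ is positive, and put $b=D-j$. Clearly $e\le2r$. Also $e\le b+r$, because $d(u,x)\le D$. Thus $\varepsilon\le\min\{r,b\}-\rho$, and the number $\tau=\varepsilon/(\varepsilon+b-\rho)$ satisfies
\[
\tau\le\frac12\qquad\text{and}\qquad\tau\le\frac{r-\rho}{r+b-2\rho}.
\]
Assign the weights $1$, $1-\tau$ and $\tau$ to $u$, $v$ and $x$. Every $y\in U$ is within distance $\rho$ of a vertex $y'$ of $P\cup Q$, and there are two cases.
\begin{itemize}
\item Suppose that $y'$ is on $p_0\cdots p_j$ or on $Q$. Then $d(u,y)+d(x,y)\le j+r+2\rho$. Since $d(u,y)+d(v,y)\le D+e$, we obtain
\[
\phi(y)\le(1-\tau)(D+e)+\tau(j+r+2\rho)=D+e-\tau(\varepsilon+b-\rho)=D+r+\rho .
\]
\item Suppose that $y'=p_{D-k}$ with $0\le k<b$. Then $d(u,y)\le\min\{D,D-k+\rho\}$, $d(v,y)\le k+\rho$ and $d(x,y)\le\rho+b-k+r$. Hence
\[
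\phi(y)\le D+\rho+\min\{k,\rho\}+\tau(b+r-2k).
\]
As $\tau\le\frac12$, this expression is largest at $k=\rho$. Its value there is $D+2\rho+\tau(b+r-2\rho)\le D+r+\rho$.
\end{itemize}
This proves the first statement. For the uniform distribution, $2E(\pi)=2\mu(G)-2\mu(G)/n$. The second statement follows, since $2\mu(G)\le n$ by Theorem~\ref{thm:four}.
\end{proof}

\section{Extremal graphs}\label{sec:7}

For $s,a\ge1$, let $S(s,a)$ be obtained from a path on $s$ vertices, the \emph{spine}, by attaching to each end $m$ pendant paths on $a$ vertices, the \emph{legs}. Let $S'(s,a)$ be obtained from $S(s,a)$ by turning the first vertices of the legs at each end into a clique. Let $S'(0,a)$ consist of $m$ legs whose first vertices form a single clique. A longest induced path in any of these graphs has $2a+s$ vertices.

When $a\ge2$, we \emph{inflate} these graphs by replacing the last vertex of each leg with $N$ twins. The twins form a clique unless we say otherwise. Let $N$, and then $m$, tend to infinity. Almost all pairs of vertices then consist of last vertices of two different legs, and so
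\begin{equation}\label{eq:lim}
2\mu\to4a+s-1\ \text{ for }S(s,a),\qquad 2\mu\to4a+s-2\ \text{ for }S'(s,a).
\end{equation}
If an induced linear forest contains two adjacent twins, then they form one of its components.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The inequalities are given by Corollary~\ref{cor:few}. Each bound is strictly increasing in $L_k$. It therefore suffices to find graphs with $L_k\le K$ whose average distance approaches the bound for $K$.
\begin{itemize}
\item For $k=1$, take $S'(0,a)$ if $K=2a$, and $S(1,a)$ if $K=2a+1$.
\item For $k=2$, write $K=3a+s-1$ with $a\ge3$ and $s\in\{0,1,2\}$. Take $S'(0,a)$ if $s=0$, and $S(s,a)$ otherwise. At most one of the two paths meets the central clique or the spine. Such a path has at most $2a+s$ vertices, and the other path then has at most $a-1$ vertices. The only exception is a path that contains just one vertex of the spine of $S(2,a)$, where the two bounds are $2a+1$ and $a$. A path that misses the central clique or the spine has at most $a$ vertices. Hence $L_2\le K$. The limits in \eqref{eq:lim} are $4a-2$, $4a$ and $4a+1$, which equal $\lfloor4K/3\rfloor$.
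\item For $k\in\{3,4\}$, take $S(s,1)$ with $s=K-k+1$, so that $2\mu\to K-k+4$. Consider an induced linear forest with at most $k$ components that misses $f$ vertices of the spine. An end of the spine that lies in the forest is adjacent to at most one of its leaves, or to at most two if the next vertex of the spine is missed. The leaves at a missed end are isolated. So the forest contains at most $2+f$, $k-1+f$ or $k$ leaves of the tree, according as it misses zero, one or two ends. As $s\geq 4$, these counts are valid, and they give $L_k\le s+k-1=K$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
The upper bounds were proved in Section~\ref{sec:5}. The graphs used above for $L_1$ show that $\mu^*(H)\ge a_1-2=\beta_1/2$ when $a_1\ge3$, which settles the case $j=1$ of (b).

Now let $j\ge2$, and put $a=a_j$, $w=\sum_{i<j}(a_i+1)$ and $s=w-a-1$. Let $H_j=P_{a_1}+\dots+P_{a_j}$. A longest induced path of $S(s,a)$ or $S'(s,a)$ has capacity $w+a$, so it does not contain $H_j$.

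In both constructions below, every component of $H_j$ has order $a$ or at least $2a+1$. We let the twins be independent if $a=2$, and a clique if $a\ge3$. A copy of $H_j$ then contains at most one vertex from each set of twins. So it suffices to show that the graph is $H_j$-free before inflation.

Suppose that $a_{j-1}\ge2a+2$ and that $S(s,a)$ contains $H_j$. Call an end of the spine together with its legs a \emph{bush}. A component of $H_j$ that is not contained in a bush meets at most one leg at each end, and contains that end if it meets a leg there. If this applies to all components, then they lie on a common induced path, which is impossible. So some component is contained in a bush, and it must be $P_a$. It either contains the end of the spine or is a whole leg. In both cases, the other components avoid this bush. They then lie on a common induced path of capacity $s+a=w-1$, which is also impossible. By \eqref{eq:lim}, $2\mu^*(H)\ge4a+s-1=\beta_j$.

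Suppose next that no $a_i$ satisfies $a<a_i\le2a$ and that $S'(s,a)$ contains $H_j$. Every component that meets a leg contains the first vertex of that leg. So at most one component meets the legs at each end. This is already a contradiction if $s=0$. If $s\geq 1$, a component that meets two legs at the same end is contained in their union. It therefore has order $a$, and can be replaced by one of these legs. After these replacements, all components lie on a common induced path, which is impossible. By \eqref{eq:lim}, $2\mu^*(H)\ge4a+s-2=\beta_j-1$. This completes (b). Taking $j=k$ gives the lower bound in (c).
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:three} produces three paths whose total order is at least $2\mu(G)-1$, and Section~\ref{sec:4} shows that a fourth component recovers the missing vertex. The inequality $\mu(G)\le\frac12L(G)$ therefore holds with a bounded number of components, and by Theorem~\ref{thm:few} the least such number is four. The same three paths bound the average distance of $H$-free graphs for every linear forest $H$. Theorem~\ref{thm:H} gives the exact supremum when the components of $H$ have equal orders, and also when their orders are well separated.

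Two questions remain open. We have not determined $\mu^*(H)$ for every linear forest $H$: the constructions of Section~\ref{sec:7} can fail when $H$ has components of different orders that are within a factor of about two. We also do not know whether the four paths in Theorem~\ref{thm:four} can always be chosen to be shortest paths.

\begin{thebibliography}{9}
\bibitem{BH} M. Bouchard and A. Hertz, Average distance and maximum induced linear forest, arXiv:2611.12781, 2026.
\bibitem{Chung} F. R. K. Chung, The average distance and the independence number, \emph{J. Graph Theory} 12 (1988), 229--235.
\bibitem{Dankelmann} P. Dankelmann, Average distance and independence number, \emph{Discrete Appl. Math.} 51 (1994), 75--83.
\bibitem{DW} E. DeLaVi\~na and B. Waller, Spanning trees with many leaves and average distance, \emph{Electron. J. Combin.} 15 (2008), R33.
\bibitem{DWnote} E. DeLaVi\~na and B. Waller, unpublished research report, as cited in \cite{BH}.
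\bibitem{ESS} P. Erd\H{o}s, M. Saks and V. T. S\'os, Maximum induced trees in graphs, \emph{J. Combin. Theory Ser. B} 41 (1986), 61--79.
\bibitem{Hansen} P. Hansen, A. Hertz, R. Kilani, O. Marcotte and D. Schindl, Average distance and maximum induced forest, \emph{J. Graph Theory} 60 (2009), 31--54.
\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Wiener} H. Wiener, Structural determination of paraffin boiling points, \emph{J. Amer. Chem. Soc.} 69 (1947), 17--20.
\end{thebibliography}

\end{document}
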